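\documentclass[11pt]{article}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}

\title{Size and Depth of CNOT Circuits for Permutations\\
under Nearest-Neighbor Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of reversing \(n\) wires on a line by CNOT gates
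between neighbors. For \(n\ge3\), the minimum size is \(n^2-1\) and
the minimum depth is \(2n+2\). The depth formula proves a conjecture
made by Kutin, Moulton and Smithline in 2007.

Let \(P\) be a permutation matrix with \(\inv(P)\) inversions and
\(\beta(P)\) diagonal blocks. Its minimum size satisfies
\[
 2\inv(P)+n-\beta(P)\le\size(P)\le2\inv(P)+2\bigl(n-\beta(P)\bigr).
\]
The lower bound holds for elementary bidiagonal factorizations over
every field.

We also prove
\[
 2n+2\le\max_P\depth(P)\le2n+O(n^{2/3})\qquad(n\ge3).
\]
This replaces the upper bound \(3n\) and determines the leading
constant for permutations.

General linear maps have a strictly larger leading constant. Almost
every matrix in \(\GL_n(\F_2)\) needs depth greater than
\((2+\frac1{150})n\).
\end{abstract}

\section{Introduction}

Throughout, \(n\ge2\) wires are arranged on a line. A \emph{gate}
adds the content of one wire to that of a neighboring wire, modulo two.
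It is a nearest-neighbor CNOT gate and, as a matrix, an elementary
bidiagonal factor over \(\F_2\). A \emph{layer} is a set of gates on
disjoint pairs of wires, and a \emph{circuit} is a sequence of layers.
For \(A\in\GL_n(\F_2)\), write \(\size(A)\) for the least number of
gates and \(\depth(A)\) for the least number of layers in a circuit
with product \(A\). No additional wires are allowed. The matrix
reversing the order of the wires is denoted by \(J_n\).

Kutin, Moulton and Smithline studied these quantities in \cite{KMS}.
For \(n\ge3\), they proved
\[
 \lfloor n^2/2\rfloor+n\le\size(J_n)\le n^2-1,\qquad
 2n+1\le\depth(J_n)\le2n+2
\]
\cite[Theorems~5.1 and~5.3]{KMS}. They confirmed by computer that their
circuit is optimal for \(n\le6\), and conjectured that
\(\depth(J_n)=2n+2\) for every \(n\ge3\) \cite[Section~5.2]{KMS}.
They also obtained depth \(3n\) for all permutations and \(5n\) for all
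invertible matrices. For almost all matrices they proved the lower
bounds \((1-o(1))n^2\) on size and \((2-o(1))n\) on depth, and they posed
the problem of closing the gap between \(2n\) and \(5n\)
\cite[Section~1]{KMS}; see also \cite{Brugiere}.

Chen, Schmitt, Zhang, Bishop and Javadi-Abhari found a permutation of
eight wires with depth \(19\) \cite[Section~2]{Chen}. This refuted a
second conjecture from \cite{KMS}, that reversal is a deepest
permutation. Lizzio Bosco et al.\ recently gave further small
improvements over routing by swaps, each of which costs three gates
\cite{LizzioBosco}. Without connectivity constraints, Bu, Fan and Joo
obtained size bounds by counting, among other things, the gates that link
previously separate wires \cite{BuFanJoo}. Storing sums of two variables
on the wires saves gates in the reversal circuit of \cite{KMS} and in
the parity constructions of Klaver et al.\ \cite{Klaver}.
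To our knowledge, the leading constants in the bounds of \cite{KMS}
quoted above have not been improved in the literature.

The same factors occur in matrix theory. Johnson, Olesky and van den
Driessche considered their minimum number over a field \cite{JOD}.
For totally nonnegative matrices, Fomin and Zelevinsky identified the
shortest positive factorizations with pairs of reduced words, one for
each triangular side \cite{FZ}. Xie used this description to study
powers of oscillatory matrices \cite{Xie}. In that work the two sides
are treated separately, and the factor count on each side is the
inversion number of a permutation determined by corner ranks
\cite[Lemmas~3.2, 3.6 and~3.15]{Xie}. Parallel times are computed on a
rectangular grid of adjacent exchanges
\cite[proof of Theorem~3.4]{Xie}.

We carry this method over to circuits. Positivity, which excludes
cancellation in \cite{Xie}, is no longer available. Its place is taken by a
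dimension count that also measures the factors in excess of the two
inversion numbers. That count is a linear version of the study of torus
actions on brick varieties \cite{Escobar,BGS}.

Three questions are answered below. What are the exact size and depth
of reversal? Does the worst permutation need depth close to \(2n\)
or to \(3n\)? Is depth \((2+o(1))n\) enough for general matrices?
The answers are Theorems~\ref{thm:reversal}, \ref{thm:perm}
and~\ref{thm:generic}, respectively.

\section{Preliminaries}

\begin{definition}[Elementary factors]
Let \(\F\) be a field. For \(1\le i<n\) and \(a\ne0\), the matrices
\[
 x_i(a)=I+aE_{i,i+1},\qquad y_i(a)=I+aE_{i+1,i}
\]
are the \emph{upper} and \emph{lower} elementary factors at
\emph{edge} \(i\). Over \(\F_2\) we write \(x_i\) and \(y_i\).
\end{definition}

Circuits act on the right. Wire \(j\) holds column \(j\) of the
product formed so far, and initially holds \(e_j\). Thus \(x_i\) adds
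wire \(i\) to wire \(i+1\), and \(y_i\) adds wire \(i+1\) to wire
\(i\). The product \(x_iy_ix_i\) swaps these two wires.

Let \(\cU\) and \(\cL\) be the vector spaces of all upper and all
lower triangular matrices of order \(n\). Put \(N=\binom n2\).

\begin{definition}[The two inversion numbers]
For \(A\in\GL_n(\F)\), put
\[
 \ell_-(A)=\dim\cU-\dim(\cU\cap A\cU A^{-1}),\qquad
 \ell_+(A)=\dim\cL-\dim(\cL\cap A\cL A^{-1}).
\]
\end{definition}

Suppose that column \(j\) of \(P\) is \(e_{\sigma(j)}\), and let
\(\inv(P)\) be the number of inversions of \(\sigma\).
The space \(P\cU P^{-1}\) is spanned by the matrices
\(E_{\sigma(i),\sigma(j)}\) with \(i\le j\). This and the transposed
statement give
\begin{equation}\label{eq:perm-length}
 \ell_-(P)=\ell_+(P)=\inv(P).
\end{equation}

\begin{lemma}[Bruhat decomposition, {\cite[Section~1.10]{Stanley}}]
\label{lem:bruhat}
Every \(A\in\GL_n(\F)\) equals \(B_1PB_2\), with \(B_1,B_2\)
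invertible upper triangular and \(P\) a unique permutation matrix.
Over \(\F_2\), exactly \(2^{N+\inv(P)}\) matrices correspond to \(P\).
\end{lemma}

Conjugating by \(B_1\) shows that \(\ell_-(B_1PB_2)=\inv(P)\).
Moreover, \(\ell_+(A)=\ell_-(J_nAJ_n)\). Hence both numbers are
inversion numbers of permutations determined by corner ranks of \(A\).

\begin{definition}[Components and blocks]
Let \(\kappa(A)\) be the number of connected components of the
bipartite graph joining row \(i\) to column \(j\) when
\(a_{ij}\ne0\). Let \(\beta(A)\) be the largest number of blocks in a
representation of \(A\) as a block diagonal matrix, without reordering
rows or columns.
\end{definition}

The following three results are quoted from the literature.

\begin{theorem}[{\cite[Theorems~1.5, 1.6 and~5.1]{KMS}}]
\label{thm:KMS}
On \(n\) wires, every permutation matrix has depth at most \(3n\), and
every invertible matrix has depth at most \(5n\). Reversal has a
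circuit with \(n^2-1\) gates and at most \(2n+2\) layers.
\end{theorem}

\begin{lemma}[{\cite[Lemma~5.2]{KMS}}]
\label{lem:cut}
For \(1\le k\le n/2\), every circuit for \(J_n\) has at least
\(2k+1\) gates at edge \(k\).
\end{lemma}

\begin{lemma}[{\cite{BaudetStevenson}}]
\label{lem:merge}
Divide a list of length \(km\) into \(k\) consecutive slots of length
\(m\), each sorted in nondecreasing order. In phase \(s\), sort the
union of slots \(r\) and \(r+1\) for every \(1\le r<k\) with
\(r\equiv s\pmod2\). After phases \(1,\ldots,k\), the list is sorted.
\end{lemma}

\section{Factor counts and reversal}

\subsection{The two triangular sides}

In this subsection \(\F\) is arbitrary. Fix a factorization
\begin{equation}\label{eq:factorization}
 A=G_1\cdots G_M\Delta,
\end{equation}
where \(\Delta\) is invertible and diagonal and each \(G_t\) is an
elementary factor. Let \(M_+\) and \(M_-\) count the upper and lower
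factors. Put \(A_0=I\) and \(A_t=G_1\cdots G_t\), and define
\begin{align*}
 \mathcal S_-&=\{X:A_t^{-1}XA_t\in\cU\text{ for }0\le t\le M\},
 &\mathcal C_-&=\cU\cap A\cU A^{-1},\\
 \mathcal S_+&=\{X:A_t^{-1}XA_t\in\cL\text{ for }0\le t\le M\},
 &\mathcal C_+&=\cL\cap A\cL A^{-1}.
\end{align*}
The spaces \(\mathcal C_\pm\) depend only on \(A\), whereas
\(\mathcal S_\pm\) depend on the whole factorization.

\begin{lemma}\label{lem:codim}
For each choice of sign, \(\mathcal S_\pm\) is a subspace of
\(\mathcal C_\pm\) of codimension at most \(M_\pm-\ell_\pm(A)\).
In particular, \(M_\pm\ge\ell_\pm(A)\).
\end{lemma}

\begin{proof}
Since \(\Delta\cU\Delta^{-1}=\cU\), the conditions at \(t=0\) and
\(t=M\) define \(\mathcal C_-\). Thus
\(\mathcal S_-\subseteq\mathcal C_-\).

Start from \(\cU\), and impose the conditions at \(t=1,\ldots,M\)
in order. Suppose that \(Y=A_{t-1}^{-1}XA_{t-1}\) is upper triangular.
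If \(G_t\) is an upper factor, then \(G_t^{-1}YG_t\) is upper
triangular, and nothing is imposed. If \(G_t=y_i(a)\), then \(Y\)
and \(G_t\) are both block upper triangular, with one diagonal block
in positions \(i,i+1\) and all other diagonal blocks of order one.
The same holds for \(G_t^{-1}YG_t\). This matrix is therefore upper
triangular exactly when its \((i+1,i)\) entry vanishes, which is one
linear condition on \(X\).

Consequently \(\mathcal S_-\) has codimension at most \(M_-\) in
\(\cU\). By definition, \(\mathcal C_-\) has codimension
\(\ell_-(A)\) in \(\cU\). Subtraction gives the assertion for the
minus sign. Interchanging upper and lower gives the other.
\end{proof}

The two sides are now compared on the diagonal matrices.

\begin{theorem}\label{thm:count}
Over every field, each factorization \eqref{eq:factorization} satisfies
\[
 M\ge\ell_+(A)+\ell_-(A)+\kappa(A)-\beta(A).
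\]
\end{theorem}

\begin{proof}
The space \(\mathcal T=\mathcal C_+\cap\mathcal C_-\) consists of the
diagonal matrices \(X\) for which \(X'=A^{-1}XA\) is diagonal.
For diagonal \(X,X'\), the equation \(XA=AX'\) says that
\(X_{ii}=X'_{jj}\) whenever \(a_{ij}\ne0\). Its solutions have one
free value on each component of the bipartite graph of \(A\), and
\(X\) determines \(X'\). Hence \(\dim\mathcal T=\kappa(A)\).
By Lemma~\ref{lem:codim}, each of \(\mathcal T\cap\mathcal S_\pm\) has
codimension at most \(M_\pm-\ell_\pm(A)\) in \(\mathcal T\). Therefore
\begin{equation}\label{eq:dim-lower}
 \dim(\mathcal S_+\cap\mathcal S_-)
 \ge\kappa(A)-\bigl(M-\ell_+(A)-\ell_-(A)\bigr).
\end{equation}

Let \(X\in\mathcal S_+\cap\mathcal S_-\). Every matrix
\(A_t^{-1}XA_t\) is then diagonal. For a diagonal matrix \(Y\),
\begin{align*}
 x_i(a)^{-1}Yx_i(a)&=Y+a(Y_{ii}-Y_{i+1,i+1})E_{i,i+1},\\
 y_i(a)^{-1}Yy_i(a)&=Y+a(Y_{i+1,i+1}-Y_{ii})E_{i+1,i}.
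\end{align*}
Either conjugate is diagonal only if \(Y_{ii}=Y_{i+1,i+1}\), and in
that case it equals \(Y\). Induction on \(t\) shows that
\(A_t^{-1}XA_t=X\) for all \(t\), and that \(X_{ii}=X_{i+1,i+1}\) at
every edge \(i\) used by a factor.

The unused edges divide \(1,\ldots,n\) into intervals, and \(A\) is
block diagonal with respect to them. There are thus at most
\(\beta(A)\) intervals. The diagonal of \(X\) is constant on each, so
\(\dim(\mathcal S_+\cap\mathcal S_-)\le\beta(A)\).
Comparison with \eqref{eq:dim-lower} completes the proof.
\end{proof}

\subsection{Differences and permutation matrices}

From now on the field is \(\F_2\). Consider a segment of \(w\)
consecutive wires, numbered \(1,\ldots,w\), with contents
\(v_1,\ldots,v_w\). Choose vectors \(z_0,\ldots,z_w\), called
\emph{points}, such that
\begin{equation}\label{eq:points}
 v_j=z_{j-1}+z_j\qquad(1\le j\le w).
\end{equation}
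Any one point may be prescribed arbitrarily. For \(1\le e\le w\),
let \(T_e\) add wire \(e\) to each of its neighbors within the segment.

\begin{lemma}\label{lem:points}
The operation \(T_e\) uses at most two gates and exchanges the points
in positions \(e-1\) and \(e\). Any set of operations \(T_e\) whose
indices have the same parity can be performed in two layers.
\end{lemma}

\begin{proof}
Exchanging \(z_{e-1}\) and \(z_e\) in \eqref{eq:points} adds \(v_e\)
to \(v_{e-1}\) and to \(v_{e+1}\), when these exist, and changes no other
wire. If the indices have the same parity, no source wire is a target.
Put all additions to the right in one layer and all additions to the
left in a second.
\end{proof}

The reversal circuit in Theorem~\ref{thm:KMS} is of this kind. It
reverses the \(n+1\) points by \(n+1\) alternating odd and even
rounds of exchanges. For other permutations, the wires are first
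converted to differences.

\begin{corollary}\label{cor:size}
Every permutation matrix \(P\) of order \(n\) satisfies
\[
 2\inv(P)+n-\beta(P)\le\size(P)\le2\inv(P)+2\bigl(n-\beta(P)\bigr).
\]
\end{corollary}

\begin{proof}
Since \(\kappa(P)=n\), the lower bound follows from
Theorem~\ref{thm:count} and \eqref{eq:perm-length}.

For the upper bound, treat each diagonal block separately. On a block
of \(w\) wires holding \(u_1,\ldots,u_w\), apply
\(y_1,\ldots,y_{w-1}\) in this order. The new contents have points
\(u_1,\ldots,u_w,0\). Permute the first \(w\) points as required,
using one exchange for each inversion in the block. Then apply
\(y_{w-1},\ldots,y_1\). The two conversions cost \(2(w-1)\) gates,
and each exchange costs at most two.
\end{proof}

\begin{example}
A cyclic shift by one position has \(n-1\) inversions and one block.
The lower bound is \(3(n-1)\), which adjacent swaps attain.
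For the permutation \((3,4,2,1)\), the lower bound is \(13\). This is
the optimum found by exhaustive search in
\cite[Section~5]{LizzioBosco}.
\end{example}

\subsection{Size and depth of reversal}

\begin{theorem}\label{thm:reversal}
For \(n\ge2\), we have \(\size(J_n)=n^2-1\). For \(n\ge3\), we have
\(\depth(J_n)=2n+2\).
\end{theorem}

\begin{proof}
The upper bounds are in Theorem~\ref{thm:KMS}. Since \(\inv(J_n)=N\)
and \(\beta(J_n)=1\), Corollary~\ref{cor:size} gives
\[
 \size(J_n)\ge n(n-1)+n-1=n^2-1.
\]

If \(n\) is odd, a layer has at most \((n-1)/2\) gates. At least
\(2(n+1)\) layers are therefore needed.

Now let \(n=2m\ge4\), and suppose that a circuit for \(J_n\) has at
most \(2n+1\) layers. Let \(k\) be the even member of \(\{m-1,m\}\);
then \(2\le k\le m\). Let \(g\) be the number of gates at edge \(k\).
A layer with \(m\) gates covers all wires and hence uses only odd
edges. Each of the \(g\) layers using edge \(k\) thus has at most
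\(m-1\) gates. It follows that
\[
 n^2-1\le m(2n+1)-g=n^2+m-g,
\]
or \(g\le m+1\). On the other hand, Lemma~\ref{lem:cut} gives
\(g\ge2k+1\). For even \(m\), this is \(2m+1>m+1\). For odd \(m\),
we have \(m\ge3\), and it is \(2m-1>m+1\). Both cases are impossible.
\end{proof}

\section{Depth of permutations}

Each conversion in the proof of Corollary~\ref{cor:size} takes
\(w-1\) layers, so that construction does not give depth close to
\(2n\). We avoid the conversions by moving subspaces instead of
individual vectors. The basis of each subspace may change along the
way, and it is corrected only once, at the end.

\subsection{Exchanging two subspaces}

Take a segment of \(p+q\) wires, with \(p,q\ge1\). The first \(p\)
contents can be moved past the last \(q\) by \(pq\) adjacent swaps.
Index these swaps by the cells
\((a,b)\in\{1,\ldots,p\}\times\{1,\ldots,q\}\). Cell \((a,b)\) swaps
wires \(p-a+b\) and \(p-a+b+1\) in round \(a+b-1\). We call this the
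\emph{standard schedule}. It is an exchange grid as in
\cite[proof of Theorem~3.4]{Xie}. Wire \(j\) is first and last used in
rounds
\begin{equation}\label{eq:window}
 f_j=\max\{p+1-j,\ j-p\},\qquad
 g_j=\min\{p+j-1,\ p+2q-j\},
\end{equation}
respectively. Indeed, the first use belongs to a cell with \(b=1\) or
\(a=1\), and the last to a cell with \(a=p\) or \(b=q\).

Cells are compared coordinatewise. We shall use twice the fact that
\begin{equation}\label{eq:comparable}
 |(b-a)-(b'-a')|\le1
 \quad\Longrightarrow\quad
 (a,b)\text{ and }(a',b')\text{ are comparable}.
\end{equation}
For incomparable cells, \(b-b'\) and \(a-a'\) have strictly opposite
signs, so their difference has absolute value at least two.

A round of swaps takes three layers. The next lemma uses rounds of two
layers and enlarges the grid by only one row and one column.

\begin{lemma}\label{lem:exchange}
There is a circuit on the \(p+q\) wires, organized in rounds of two
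layers, with the following properties.
\begin{enumerate}
\item The first \(q\) outputs span the same space as the last \(q\)
inputs. The last \(p\) outputs span the same space as the first \(p\)
inputs.
\item Wire \(j\) is used only in rounds \(r\) with
\(f_j-1\le r\le g_j+3\).
\end{enumerate}
\end{lemma}

\begin{proof}
For every cell
\[
 (a,b)\in\{0,\ldots,p\}\times\{1,\ldots,q+1\},\qquad(a,b)\ne(0,q+1),
\]
apply \(T_{p-a+b}\) in round \(a+b\). These indices lie between \(1\)
and \(p+q\). Within one round they are distinct and have the same parity,
so Lemma~\ref{lem:points} realizes the round in two layers.

Operations whose indices differ by at least two commute. By
\eqref{eq:comparable}, we may therefore compute the product row by
row, for \(a=0,\ldots,p\), with \(b\) increasing in each row.
Choose the points so that \(z_p=0\). Row \(0\) moves \(z_p\) past
\(z_{p+1},\ldots,z_{p+q}\). Row \(a\ge1\) moves \(z_{p-a}\) past
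these \(q\) points and past \(z_p\). The final order is
\[
 z_{p+1},\ldots,z_{p+q},\ z_p,\ z_0,\ldots,z_{p-1}.
\]
Since \(z_p=0\), the final contents are
\[
 v_{p+2},\ldots,v_{p+q},\ \sum_{j>p}v_j,\qquad
 \sum_{j\le p}v_j,\ v_1,\ldots,v_{p-1}.
\]
This proves the first property.

Suppose that the operation of cell \((a,b)\) uses wire \(j\). Put
\(e=p-a+b\) and \(r=a+b\), so that \(|e-j|\le1\). Then
\[
 r=2a+e-p=2b+p-e.
\]
The bounds \(0\le a\le p\) give \(j-p-1\le r\le p+j+1\). The bounds
\(1\le b\le q+1\) give \(p+1-j\le r\le p+2q-j+3\).
Comparison with \eqref{eq:window} proves the second property.
\end{proof}

\begin{example}
For \(p=q=1\), the circuit is the swap \(T_2T_1T_2\). For \(p=q=2\),
it sends \((v_1,v_2,v_3,v_4)\) to \((v_4,\ v_3+v_4,\ v_1+v_2,\ v_1)\).
\end{example}

\subsection{Sorting by destination}

Divide \(km\) wires into \(k\) slots of length \(m\). Give each wire a
\emph{color} in \(\{1,\ldots,k\}\), and assume that the colors are
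nondecreasing within each slot. We first express the procedure of
Lemma~\ref{lem:merge} by swaps.

Consider one merge in phase \(s\), and number its wires
\(1,\ldots,2m\). Let \(\gamma_1\ge\cdots\ge\gamma_m\) be the colors in
its left slot, read from right to left. Let
\(\delta_1\le\cdots\le\delta_m\) be those in its right slot, read from
left to right. For every cell \((a,b)\) with \(\gamma_a>\delta_b\),
swap wires \(m-a+b\) and \(m-a+b+1\) in round
\[
 (s-1)m+a+b-1.
\]
The chosen set of cells is closed under decreasing either coordinate.
Hence the swap of cell \((a,b)\) exchanges the \(a\)th left entry with
the \(b\)th right entry, and the swaps together merge the two slots.

For colors \(\gamma>\delta\), the cells with \(\gamma_a=\gamma\) and
\(\delta_b=\delta\) form a rectangle \(R\), which we discard if it is
empty. Its swaps move a run of color \(\gamma\) past a run of color
\(\delta\). They follow the standard schedule on a segment, delayed by
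an integer \(t_R\ge0\). Define the \emph{level} of \(R\) by
\[
 h(R)=sk-(\gamma-\delta).
\]
The levels in phase \(s\) lie strictly between \((s-1)k\) and \(sk\).

\begin{lemma}\label{lem:levels}
Two distinct rectangles that use a common wire have different levels.
On that wire, every swap of the rectangle of smaller level occurs in an
earlier round than every swap of the other. All rounds are less than
\((k+1)m\).
\end{lemma}

\begin{proof}
Suppose first that the rectangles \(R,R'\) belong to the same merge,
with color pairs \((\gamma,\delta)\ne(\gamma',\delta')\). Take cells
\((a,b)\in R\) and \((a',b')\in R'\) that use the common wire.
They are comparable by \eqref{eq:comparable}. If
\((a,b)\le(a',b')\), then \(\gamma\ge\gamma'\) and
\(\delta\le\delta'\). Thus \(h(R)<h(R')\), and the first cell has the
earlier round. The opposite comparison reverses both conclusions.
The order of the rounds therefore agrees with the order of the levels
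for every such pair of cells.

Different merges in one phase use disjoint wires. For different phases,
the levels increase with the phase, and it remains to compare rounds.
Phase \(s\) uses only rounds strictly between \((s-1)m\) and
\((s+1)m\). This proves the last assertion and settles phases that
differ by at least two.

Finally, consider the \(j\)th wire of a slot, \(1\le j\le m\).
Apply \eqref{eq:window} with \(p=q=m\). The rounds using this wire in
phase \(s\) lie in
\[
 [\,sm+1-j,\ sm+j-1\,]
 \qquad\text{or}\qquad
 [\,(s-1)m+j,\ (s+1)m-j\,],
\]
according as its slot is the left or the right slot of the merge.
These roles alternate in consecutive phases. In either case the
interval for phase \(s+1\) begins one round after the interval for phase
\(s\) ends.
\end{proof}

\begin{theorem}\label{thm:perm}
Let \(P\) be a permutation matrix of order \(n\), and let
\(1\le m\le n\) be an integer. Then
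\begin{equation}\label{eq:perm-depth}
 \depth(P)\le2n+12m+8\lceil n/m\rceil^2.
\end{equation}
Consequently, for \(n\ge3\),
\[
 2n+2\le\max_P\depth(P)\le2n+O(n^{2/3}).
\]
\end{theorem}

\begin{proof}
Put \(k=\lceil n/m\rceil\), and divide the wires into \(k\) slots of
length \(m\), the last possibly shorter. Let \(V_\gamma\) be the span
of the columns of \(P\) in slot \(\gamma\). Give wire \(i\) the color
\(\gamma\) for which \(e_i\in V_\gamma\). We shall maintain the
following property:
\begin{equation}\label{eq:invariant}
 \text{the contents of the wires of color \(\gamma\) form a basis of }
 V_\gamma\qquad(1\le\gamma\le k).
\end{equation}

First sort the colors within each slot. By Theorem~\ref{thm:KMS},
this takes at most \(3m\) layers and preserves \eqref{eq:invariant}.
Complete the last slot on the right with fictitious wires of color
\(k\). These belong to no rectangle, since the last slot is never a
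left slot and no color exceeds \(k\). They will receive no gates.

Form the rectangles of all \(k\) phases. By Lemmas~\ref{lem:merge}
and~\ref{lem:levels}, executing them in order of increasing level sorts
the colors. When a rectangle with sides \(p,q\) is executed, its first
\(p\) wires have one color and its last \(q\) wires have another.
Replace its swaps by the circuit of Lemma~\ref{lem:exchange}, and move
the colors as before. The first property in that lemma shows that
\eqref{eq:invariant} is preserved.

Run round \(r\) of the circuit replacing \(R\) in the global round
\[
 t_R+4h(R)+r.
\]
We check that this schedule is valid. Suppose that \(R\) and \(R'\)
use a common wire and \(h(R)<h(R')\). Let \(g\) be the last round in
which the swaps of \(R\) used that wire, and let \(f'\) be the first
such round for \(R'\). Lemma~\ref{lem:levels} gives \(f'\ge g+1\).
By the second property in Lemma~\ref{lem:exchange}, the new circuit for
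\(R\) leaves the wire no later than round \(g+3+4h(R)\). The new
circuit for \(R'\) does not use it before round
\[
 f'-1+4h(R')\ge g+4+4h(R).
\]
Thus different rectangles use disjoint wires in every global round, and
on each wire they act in order of level. The schedule has the required
product, and each global round takes two layers. Since \(h(R)<k^2\),
there are at most \((k+1)m+4k^2\) global rounds.

The colors are now sorted, so slot \(\gamma\) holds a basis of
\(V_\gamma\). An invertible change of basis within this slot produces
the corresponding columns of \(P\). By Theorem~\ref{thm:KMS}, all
these changes can be made in parallel in at most \(5m\) layers.
As \(km<n+m\), the total depth is at most
\[
 3m+2\bigl((k+1)m+4k^2\bigr)+5m\le2n+12m+8k^2.
\]
This proves \eqref{eq:perm-depth}. Taking \(m=\lceil n^{2/3}\rceil\)
gives the asymptotic upper bound. The lower bound is
Theorem~\ref{thm:reversal}.
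\end{proof}

\section{Depth of almost all matrices}

For almost every matrix, both inversion numbers are close to \(N\).
A circuit of depth close to \(2n\) must then keep almost every wire
busy in almost every layer. We show that too many such circuits contain
a cancellation.

A wire is \emph{idle} in a layer if no gate of that layer uses it.
The \emph{skeleton} of a circuit records the edges used in each layer.
An \emph{orientation} of the skeleton chooses an upper or a lower factor
for each gate. Call a circuit \emph{reduced} if no two of its gates can
be deleted without changing the product.

\begin{lemma}\label{lem:orientations}
A skeleton with \(d\) layers has at most \(7^{\,dn/6+O(d+n)}\)
reduced orientations. The implied constant is absolute.
\end{lemma}

\begin{proof}
Let \(M\) be the number of gates and \(Z=dn-2M\) the number of idle
wire--layer pairs. Orient the gates independently and uniformly at
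random.

Each gate is an involution. Also, \(x_i\) commutes with \(y_{i-1}\)
and \(y_{i+1}\), because the products of the corresponding matrix units
vanish in both orders. A reduced circuit therefore contains neither of
the following configurations.
\begin{enumerate}
\item The same gate occurs in two consecutive layers.
\item The same gate occurs at edge \(i\) in layers \(t\) and \(t+2\),
and layer \(t+1\) has gates of the opposite orientation at both edges
\(i-1\) and \(i+1\).
\end{enumerate}

Fix three consecutive layers and an interval of \(l\) wires, none of
which is idle in these layers. In each of the three layers, the used
edges inside the interval are exactly those of one parity.
We claim that the gates inside the interval avoid both configurations
with probability at most \((7/8)^{(l-4)/2}\). We may assume \(l>4\).

If two consecutive layers have the same parity, they share at least
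\((l-2)/2\) edges. The first configuration is avoided with probability at
most \(2^{-(l-2)/2}\), which suffices.

Otherwise, the first and third layers have the same parity and the middle
layer has the other. Number the wires of the interval \(1,\ldots,l\).
At least \((l-4)/2\) edges \(i\) with \(2\le i\le l-2\) are used in the
first layer. Examine them from left to right. Given the orientations at
all edges less than \(i\), the second configuration at \(i\) prescribes
three further orientations: two at edge \(i\) and one at edge \(i+1\).
Its conditional probability is \(1/8\). This proves the claim.

Group the layers into \(\lfloor d/3\rfloor\) disjoint consecutive
triples. Suppose that a triple contains \(z\) idle wire--layer pairs.
The wires that are never idle in it form at most \(z+1\) maximal
intervals, of total length at least \(n-z\). The sum of \((l-4)/2\)
over these intervals is at least \((n-4-5z)/2\).
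Different intervals and different triples involve different gates.
The number of reduced orientations is consequently at most
\[
 2^M\left(\frac78\right)^{\lfloor d/3\rfloor(n-4)/2-5Z/2}
 =2^{dn/2}\left(\frac78\right)^{\lfloor d/3\rfloor(n-4)/2}
  \left(\frac{8^5}{2\cdot7^5}\right)^{Z/2}.
\]
The last factor is at most one, since \(8^5=32768<33614=2\cdot7^5\).
The product of the other two is \(7^{\,dn/6+O(d+n)}\).
\end{proof}

\begin{theorem}\label{thm:generic}
As \(n\to\infty\), the proportion of matrices \(A\in\GL_n(\F_2)\) with
\[
 \depth(A)\le\left(2+\frac1{150}\right)n
\]
tends to zero.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:bruhat} gives \(|\GL_n(\F_2)|\ge2^{2N}\). It also
shows that at most \(n!\,2^{2N-j}\) matrices satisfy
\(\ell_-(A)\le N-j\). The same bound holds for \(\ell_+\).
Take \(j=2n\log_2n\). Outside a set of proportion at most
\(2n^{-n}\), Lemma~\ref{lem:codim} then gives
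\begin{equation}\label{eq:generic-size}
 \size(A)\ge2N-4n\log_2n\ge n^2-5n\log_2n.
\end{equation}

Put \(\varepsilon=1/150\) and \(d=\lfloor(2+\varepsilon)n\rfloor\).
We count the matrices satisfying \eqref{eq:generic-size} and
\(\depth(A)\le d\). For each of them, choose a circuit with \(d\)
layers, some possibly empty, and with as few gates as possible.
This circuit is reduced. If it has \(M\) gates, its number of idle
wire--layer pairs satisfies
\[
 Z=dn-2M\le Z_0:=\lfloor\varepsilon n^2+10n\log_2n\rfloor.
\]

Read the layers in order, each from left to right, writing one symbol for
a gate and another for an idle wire. The resulting word determines the
skeleton. Its length is \(M+Z=(dn+Z)/2\), which is at most
\[
 W:=\lfloor(dn+Z_0)/2\rfloor=(1+\varepsilon+o(1))n^2.
\]
The positions of the idle symbols determine \(Z\), hence the length, and
hence the word. For large \(n\), the number of possible skeletons is
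therefore at most
\[
 \sum_{Z\le Z_0}\binom WZ\le\left(\frac{\mathrm eW}{Z_0}\right)^{Z_0}
 =2^{(\varepsilon\log_2(151\mathrm e)+o(1))n^2}.
\]
By Lemma~\ref{lem:orientations}, the number of matrices under
consideration is at most \(2^{(\theta+o(1))n^2}\), where
\[
 \theta=\frac{301}{900}\log_27+\frac{\log_2(151\mathrm e)}{150}
 <0.9390+0.0579<1.
\]
This number is negligible compared with \(2^{2N}=2^{n^2-n}\).
\end{proof}

\begin{corollary}
For all sufficiently large \(n\), almost every matrix in
\(\GL_n(\F_2)\) has depth exceeding that of every permutation matrix
by at least \(n/200\).
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:perm} and~\ref{thm:generic}.
\end{proof}

\section{Conclusion}

The reversal circuit of Kutin, Moulton and Smithline is optimal in both
size and depth. Its \(n^2-1\) gates are accounted for by the two
inversion numbers and the excess \(n-1\) in Theorem~\ref{thm:count}.
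The same theorem determines the size of every permutation to within
\(n-1\) gates. Although reversal need not be a deepest permutation
\cite{Chen}, Theorem~\ref{thm:perm} shows that it is deepest up to a
term of order \(n^{2/3}\).

Two problems are not settled here. We do not know whether every
permutation has depth \(2n+O(1)\). For general matrices,
Theorem~\ref{thm:generic} excludes the leading constant \(2\), but
the optimal constant remains undetermined.

\end{document}
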